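\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}

\begin{document}
\title{Double coherence resonance as the optimum of balanced white input
to the FitzHugh-Nagumo neuron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regularly an excitable FitzHugh-Nagumo neuron can fire under
zero-mean white input. The time scale ratio $\eps$ is small and the distance from
the Hopf bifurcation is $\delta=\eps^\gamma$, with $1/2<\gamma<5/6$. We prove that,
at bounded noise variance and bounded mean inter-spike interval, the smallest
coefficient of variation over {\it all} such inputs is of order
$\delta^{1/2}[\eps\ln(1/\eps)]^{1/4}$. Correlated inhibition attains this order, but
only when noise variance and correlation are both tuned, and we find the scale of
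each. This establishes the inhibitory double coherence resonance, so far known from
simulations, and shows that it outperforms uncorrelated and excitatory correlated
input by a diverging factor.
\end{abstract}

\maketitle

Noise can make a silent excitable system fire almost periodically. The output is
most regular at an intermediate noise level, an effect known as \emph{coherence
resonance} (CR)~\cite{Gang93,Pikovsky97} and found in lasers, circuits, chemical
reactions and neurons (for reviews see~\cite{Lindner04,Pisarchik23}). Its standard
example is the FitzHugh-Nagumo (FHN) model~\cite{FitzHugh61} with Gaussian white
noise. For this noise an analytical theory exists at infinite time scale
separation~\cite{Lindner99}, and the alternation of spikes and small oscillations
near the Hopf bifurcation has been studied asymptotically~\cite{Muratov08} and
rigorously~\cite{Berglund12}.

Synaptic input, however, arrives in kicks, and correlations merge small kicks into
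larger and rarer ones. Simulating such input, Kreuz, Luccioli and
Torcini~\cite{Kreuz06} discovered a \emph{double coherence resonance} (DCR): the
regularity peaks at one combination of noise variance and correlation, and the
highest peak (the iDCR) belongs to correlated inhibition. They interpreted it through
a shift of the bifurcation parameter by the uncorrelated background and a delay of
the spike by each large kick. Later work solved one-dimensional neurons with shot
noise~\cite{Richardson10,Olmi17} and found that inhibition can increase coherence in
a diffusion model~\cite{DOnofrio19}. In simulations and circuit experiments, skewing
a stable noise improved CR in the FHN model, to a level similar to the Gaussian
one~\cite{Korneev24}. To our knowledge the DCR has not been proved, its position and
depth have not been derived, and it is unknown whether some other input could do
much better.

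In this Letter we answer these questions close to the bifurcation. We bound the
spike jitter from below for every balanced white input, whatever the distribution of
its kicks, and we show that correlated inhibition attains the bound up to a constant
factor. The two effects identified in~\cite{Kreuz06} thereby turn into a trade-off
that fixes both coordinates of the iDCR.

We write the FHN model as
\begin{equation}\label{fhn}
\eps\dot V=F(V)-W,\qquad dW=(V+a)\,dt+dL,
\end{equation}
with $F(V)=V-V^3/3$ and $a=1+\delta$, so that the rest state is stable. A
\emph{balanced white input} is any process $L$ with stationary independent
increments, mean zero and variance $\sigma^2t$. Its upward jumps are inhibitory
kicks and its downward jumps are excitatory ones. This class contains Gaussian noise
and the shared-input model of~\cite{Kreuz06}, in which synapses of rate $\nu_0$ and
strength $\Delta W_0$ have excitatory or inhibitory correlation $\rho_x$ ($x=e,i$).
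In the high-input limit ($\Delta W_0\to0$ at fixed mean kick amplitude $h$) that
model becomes
\begin{equation}\label{shot}
L=\pm h\,[N_\lambda(t)-\lambda t],\quad \lambda=\nu_0/\rho_x,\quad
\sigma^2=\lambda h^2 .
\end{equation}
Here $N_\lambda$ is a Poisson process of rate $\lambda$, the upper sign refers to
inhibition, and $\rho_x=0$ stands for Gaussian noise.

The neuron is \emph{armed} when $V$ falls to $-3/2$, and it \emph{fires} when $V$
next reaches $0$. Each spike is dated by its \emph{onset}, the last instant before
firing at which $V=-1+\sqrt\eps$. Let $T$ be the interval between the $n$th and the
$(n+1)$th onset, assumed to have finite mean $\bar T$. Coherence is measured by the
coefficient of variation $R=\sqrt{\Var T}/\bar T$. The neuron starts at an arming
time. Our bounds are uniform in $n$ and in the law of the initial state, so they
cover stationary firing.

Fix $\gamma\in(1/2,5/6)$ and $B>3$, and put $\delta=\eps^\gamma$ and
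$\ell=\ln(1/\eps)$. The letters $c,C$ denote positive constants that depend only on
$\gamma$ and $B$ and may change from line to line. We write $x\asymp x'$ if $x/x'$
is bounded above and below independently of $\eps$.

\smallskip
\noindent{\bf Theorem.} {\it Let $\sigma^2\le B$ and let $\eps$ be small enough.

(i) Every balanced white input gives $\Var T\ge c\,\delta\sqrt{\eps\ell}$.

(ii) If no inhibitory kick exceeds $\delta\sqrt\eps$, then $\Var T\ge c\,\eps$.

(iii) Fix $\Gamma\ge1$ (the required smallness of $\eps$ depends on it). If
$\Var T\le\Gamma\delta\sqrt{\eps\ell}$, then the inhibitory kicks with amplitudes
between $\eps\ell/(C\Gamma)$ and $C\Gamma^2\eps\ell$ carry a mean current between
$\delta/4$ and $C\Gamma\delta$.

(iv) The inhibitory input (\ref{shot}) with $h=16\eps\ell$ and $\lambda h=2\delta$
gives $\bar T\to3$ and $\Var T\le C\delta\sqrt{\eps\ell}$.}
\smallskip

Among all inputs with $\sigma^2\le B$ and $\bar T\le B$, the infimum of $R$ is
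therefore
\begin{equation}\label{Rmin}
R_{\min}\asymp\delta^{1/2}(\eps\ell)^{1/4}.
\end{equation}
An input of the family (\ref{shot}) can come within a constant factor of $R_{\min}$
only if it is inhibitory with $h\asymp\eps\ell$ and $\lambda h\asymp\delta$, that is,
\begin{equation}\label{loc}
\sigma^2\asymp\delta\eps\ell,\qquad \rho_i/\nu_0\asymp\eps\ell/\delta .
\end{equation}
If either parameter leaves its scale, upward or downward, $R/R_{\min}$ diverges. This
is the iDCR. By (ii), Gaussian and excitatory correlated inputs are worse by a factor
of at least $c\,(\eps/\delta^2\ell)^{1/4}\to\infty$, however they are tuned. The same
holds for their discrete versions with $\Delta W_0\le\delta\sqrt\eps$.

The proof starts from a constraint that the input must satisfy just before every
spike. This constraint yields the lower bounds, first without and then with large
inhibitory kicks. Part (iv) is proved last.

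\medskip
\noindent\textbf{Constraints on the Spike Onset}
Restart the clock at an arming time and put $\kappa=\sqrt\eps$ and
$\eta=\delta/\kappa$, so that $\kappa\ll\eta\ll1$. We use the scaling of Baer and
Erneux~\cite{Baer86}: $t=\kappa s$, $V=-1+\kappa U$, $W=-2/3+\eps X$. With
$f=U^2-\kappa U^3/3$ and $Q(s)=\eta s+L(\kappa s)/\eps$,
\begin{equation}\label{UX}
U'=f(U)-X,\qquad dX=U\,ds+dQ .
\end{equation}
The onset $s_*$ occurs at $U=1$ and the firing time $s_f$ at $U=1/\kappa$. Before
firing, $g=1-V=2-\kappa U\ge1$. Define $\psi=1/g$, $\theta=2U-\kappa U^2/2$ and
$z=X-f+\psi$. (With $1/2$ in place of $\psi$, and without the cubic term, this is
the variable $z$ of~\cite{Berglund12}.) Differentiation gives the exact equations
\begin{gather}
U'=\psi-z,\qquad \theta'=1-gz,\nonumber\\
dz=(Az+\kappa\psi^3)\,ds+dQ,\quad A=gU-\kappa\psi^2 .\label{z}
\end{gather}
For $U\le1$ we have $A\le\theta\le2$, and for $U\ge1$ we have
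$A\ge\max(1,U-\kappa)$.

Let $Q(J)$ be the increment of $Q$ over an interval $J$. The \emph{drop}
$d(J)\ge0$ is the supremum of $-Q(J')$ over all subintervals $J'$. A unimodal weight
$w\ge0$ is a superposition of indicators of intervals, so
\begin{equation}\label{abel}
\int_J w\,dQ\ge-d(J)\sup_J w .
\end{equation}
Extend $Q$ to negative times by an independent copy. Divide the time axis into unit
cells $[j,j+1)$, with an arbitrary origin, and call their drops $d_j$. For a large
absolute constant $C_0$ put
\[
\zeta(s)=C_0\sum_j e^{-|s-j|}d_j .
\]
We measure the strength of the input by $y=\av{Q(0,1]^+}$, where $x^+=\max(x,0)$.
It satisfies $\eta\le y\le\eta+\sigma\eps^{-3/4}$. A centered process $M$ with
independent increments obeys $\av{\sup_{s\le s_1}|M(s)|}\le8\av{|M(s_1)|}$
\cite{Doob53}. Hence $\av{d(J)}\le32\av{Q(J)^+}$ and $\av\zeta\le Cy$.

\smallskip
\noindent{\bf Lemma.} {\it For every input path the following holds before firing.

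(a) $z\ge-\zeta$ whenever $U\le1$.

(b) $z\le\zeta+1$ on $[s_*,s_f)$, and $z(s_*)\le\zeta(s_*)+\eps$.

(c) Let $D\ge1$, $2\le r<s_*\le r+D$ and $Z\ge\int_{r-2}^{s_*}\zeta\,ds$. Then
$q=Q(r,s_*]$ satisfies, with an absolute constant $C_1$,
\begin{equation}\label{c1}
q\le C_1D(D+Z).
\end{equation}
If in addition $D\le\ell$ and $Z\le1$, then}
\begin{equation}\label{c2}
\min(q,1/2)\le e^{C_1D^2}(Z+\eps).
\end{equation}

\noindent{\it Proof.} (a) At arming $U'\le0$, so $z>0$. Suppose that $z(s)<0$ and
$U(s)\le1$, and go back to the time at which $z$ last became negative. Since then
$\theta'\ge1$, so at time $s-x$ we have $A\le2-x$ and thus $Az\ge(2-x)z$. Integrate
(\ref{z}) with the unimodal weight $e^{2x-x^2/2}\le Ce^{-x}$ and apply (\ref{abel})
in each cell.

(b) For $s_*\le s\le r<s_f$ the weight $w(r)=\exp(-\int_s^rA)$ is decreasing and at
most $e^{s-r}$. Therefore $w(r)z(r)\ge z(s)-\zeta(s)$. At firing $U'\ge0$, so
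$z\le1$, and $z(s)-\zeta(s)\le e^{s-s_f}\le1$. If $z(s_*)>\zeta(s_*)$, then $z>0$
and $U'<1$ until firing. Then $s_f-s_*\ge1/\kappa-1$ and $e^{s_*-s_f}\le\eps$.

(c) On $[r-2,s_*]$ both $\zeta$ and the drop of $Q$ are at most $CZ$. By (a),
$U'\le1+\zeta$ whenever $U\le1$. Going back from $U(s_*)=1$ gives $U\ge-(D+1+Z)$ on
this interval. Some $r_0\in[r-2,r]$ has $U(r_0)\le1$ or $X(r_0)\ge0$, since otherwise
$U'\ge2U^2/3$ would make the neuron fire before $r$. In either case
$X(r_0)\ge-1-CZ$, whereas $X(s_*)\le f(1)\le1$. Integrating the equation for $X$
over $(r_0,s_*]$ gives (\ref{c1}).

For (\ref{c2}) we may assume $q>0$. Put $r_1=r$ if $U\le1$ throughout $[r,s_*]$.
Otherwise let $r_1$ be the end of the last excursion above $U=1$ before $s_*$, so
that $z(r_1^-)\ge1/2$. On $[r_1,s_*]$ we have $-10D\le A\le2$ and
$\tilde z=z+CZ\ge0$, hence $d\tilde z\ge-(10D\tilde z+CZ)\,ds+dQ$. Integrate with the
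weight $w=e^{-10D(s_*-s)}$. Apply (\ref{abel}) to $w-w(r)$ in the first case and to
$w$ in the second. Both give $z(s_*)\ge e^{-10D^2}\min(q,1/2)-CDZ$, and (b) completes
the proof. $\Box$
\smallskip

For $D=3$ we use (\ref{c2}) when $Z$ is small and (\ref{c1}) otherwise. Together they
give
\begin{equation}\label{c3}
q\le C_2(Z+\eps).
\end{equation}

We now condition on the history up to the arming time that follows the $n$th spike.
The subsequent input is independent of this history, and
$T-\bar T=\kappa(s_*-\tau)$ with a known number $\tau$. It thus suffices to bound
$\cV=\av{(s_*-\tau)^2}$ from below, uniformly in $\tau$ and in the state at arming.
The same bound then holds for $\Var T/\eps$.

Small $\tau$ is easily handled. At arming $W\ge F(-3/2)$, that is,
$X\ge7/(24\eps)$. As in the proof of (\ref{c1}), an onset before $3\ell$ requires
$1/\eps\le C\ell\,(\ell+\int_0^{3\ell}\zeta)$. Since $\av\zeta\le C\eps^{-3/4}$, this
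has probability below $1/2$. Thus $\tau\le2\ell$ implies $\cV\ge1$, and from now on
$\tau>2\ell$.

\medskip
\noindent\textbf{Excitatory and Uncorrelated Inputs}
Let $\Pi(dk)$ be the rate of jumps of $Q$ of size $k$. The mean current carried by
large inhibitory kicks is
\[
M_H=\int_{k>Hy}k\,\Pi(dk),
\]
where $H\ge1$ is an absolute constant fixed in the next section. We show that
\begin{equation}\label{case1}
M_H\le y/2\quad\Longrightarrow\quad\cV\ge c .
\end{equation}
This proves (ii), because there all upward jumps are at most $\eta\le y$ and so
$M_H=0$. The idea is that such an input rises steadily around the time $\tau$ with a
probability that does not vanish as $\eps\to0$.

Divide each cell into $m$ equal parts and put $y_m=\av{Q(0,1/m]^+}$, so that
$y/m\le y_m\le y$. Let $Q^\circ$ be $Q$ with the jumps above $Hy$ removed, and let
$\xi=Q^\circ(0,1/m]$. Then $\av{\xi^+}\ge y_m-M_H/m\ge y_m/2$. By Doob's maximal
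inequality, $Q$ reaches the level $2y$ within unit time with probability at most
$1/2$, and so does $Q^\circ\le Q$. The overshoot of $Q^\circ$ is at most $Hy$.
Restarting at each passage gives $P[\xi>j(H+2)y]\le2^{-j}$, and hence
$\av{(\xi^+)^2}\le C(Hmy_m)^2$. The Paley-Zygmund inequality now yields
$P(\xi\ge y_m/4)\ge c/(Hm)^2$.

Call a part \emph{rising} if $Q$ gains at least $y_m/4$ over it and its drop is at
most $64y_m$. The second condition has probability at least $1/2$. Both conditions
are increasing in the independent increments of $Q$, so they are positively
correlated by Harris' inequality~\cite{Harris60}. A part is therefore rising with
probability at least $c/(Hm)^2$.

Align the cells with $\tau$, and require all parts within a distance $j_0$ of $\tau$
to be rising. Require also that the remaining cells satisfy
$\sum e^{-|j-\tau|}d_j\le Ce^{-j_0}y$, an independent event of probability at least
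$1/2$. The inner cells then have $d_j\le128y_m$, so for every
$s\in[\tau-1,\tau+1]$
\begin{gather*}
Q(\tau-2,s]\ge(m/4-64)\,y_m,\\
\int_{\tau-4}^{\tau+1}\zeta\,ds\le C(1+me^{-j_0})\,y_m .
\end{gather*}
Recall that $\eps\ll\eta\le my_m$. If $m$ and $j_0$ are large absolute constants, an
onset in $[\tau-1,\tau+1]$ would violate (\ref{c3}). The required event has
probability at least $c$, which proves (\ref{case1}).

\medskip
\noindent\textbf{Inhibitory Kicks}
Now let $M_H>y/2$. Each kick of size $k>Hy$ casts a shadow in which no onset can
occur. We take its length to be
\begin{equation}\label{D}
D(k)=c_1\Big[\max\Big\{\frac{k}{1+y},\ \ln\frac{\min(k,1)}{y}\Big\}\Big]^{1/2},
\end{equation}
with a small absolute constant $c_1$. We then choose $H$ so large that $D(k)\ge3$
for all $k>Hy$. This is possible because the second term is large for small $y$, and
the first is large otherwise.

Put $\tilde D=\min(D,\ell)/3$ and $r=\tau-2\tilde D$. Add to the input one kick of
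size $k$ at a time $s\in(r,\tau-\tilde D)$. This does not increase $\zeta$. With
probability at least $0.9$ we have $Z=\int_{r-2}^{r+D}\zeta\le CDy$. On this event an
onset in $[s,r+D]$ would have $q\ge k-CDy$. If the first term in (\ref{D}) is the
larger one, this violates (\ref{c1}) for small $c_1$. If the second is larger, then
$D\le\ell$ and $y=\min(k,1)e^{-D^2/c_1^2}$, and (\ref{c2}) is violated. So there is
no onset in $[s,r+D]$. For $D\le\ell$ it follows that $|s_*-\tau|\ge D/3$.

For $D>\ell$ we must also exclude $s_*<s$. We may assume that without the added kick
the onset is later than $\tau-1$ with probability at least $0.9$, since otherwise
$\cV\ge0.1$. Consider such a path. If $U(s)\le1$, the new onset is not earlier than
$s$. If $U(s)>1$, the original excursion returns to $U=1$ with $z>0$. The weight used
in part (b) of the Lemma then gives $z(s)\ge-1-\zeta^\uparrow(s)$, where
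$\zeta^\uparrow$ is defined like $\zeta$ from the rises of $Q$ and also has mean at
most $Cy$. Since here $k\ge\ell^2(1+y)$, with probability at least $0.9$ the added
kick lifts $z$ above $\zeta+1$. By (b), this excursion is then not the one that
fires. Hence $s_*>r+D\ge\tau+D/3$.

In both cases the added kick forces $|s_*-\tau|\ge D(k)/3$ with probability at least
$0.7$. Let $\cA$ be the set of all pairs $(s,k)$ just considered, and let
$\omega=ds\,\Pi(dk)$. If $\omega(\cA)>0.1$, replace $\cA$ by a subset of measure
$0.1$. The input then has no kick in $\cA$ with probability at least $0.9$. For any
$\Phi\ge0$, Mecke's formula for Poisson processes~\cite{Last17} gives
\[
\av{\Phi;\,\mbox{one kick in }\cA}
=\int_\cA\av{\Phi^{+};\,\mbox{no kick in }\cA}\,d\omega ,
\]
where $\Phi^+$ is evaluated with the kick $(s,k)$ added. Taking
$\Phi=(s_*-\tau)^2$ we obtain
\begin{equation}\label{shadow}
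\cV\ge c\min\Big\{1,\int_{k>Hy}D^2\min(D,\ell)\,\Pi(dk)\Big\}.
\end{equation}

If $y\ge\eta^{1/2}$, the integral is at least $cM_H/(1+y)\ge c\eta^{1/2}$. If
$y<\eta^{1/2}$, then $D^2\ge c\max(k,\ell)$ for $k\ge\eta^{1/4}$, while $D\ge3$ for
smaller $k$. The integrand is then at least $c\sqrt\ell\,k\chi(k)$, where
\[
\chi(k)=\min\big\{\sqrt\ell,\ \max(\ell/k,\sqrt{k/\ell})\big\}\ge1 .
\]
Altogether,
\begin{equation}\label{case2}
\cV\ge c\min\Big\{\eta^{1/2},\ \sqrt\ell\int_{k>Hy}k\chi(k)\,\Pi(dk)\Big\}.
\end{equation}
Since $M_H>\eta/2$ and $\eps\eta\sqrt\ell=\delta\sqrt{\eps\ell}$, the bounds
(\ref{case1}) and (\ref{case2}) prove (i).

Under the hypothesis of (iii) only the second alternative in (\ref{case2}) is
possible, and its integral is at most $C\Gamma\eta$. Thus
$\eta/2\le y/2<M_H\le C\Gamma\eta$. Kicks with $\chi>4C\Gamma$ carry at most $\eta/4$
of this current, so at least $\eta/4$ is carried by kicks with
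$\ell/(4C\Gamma)\le k\le(4C\Gamma)^2\ell$. All kicks in this range exceed $Hy$.
Amplitudes scale by $\eps$ and currents by $\kappa$, which proves (iii).

\medskip
\noindent\textbf{Inhibitory Double Coherence Resonance}
For the input in (iv), $Q$ has jumps $k=16\ell$ at the rate $\Lambda=2\eta/k$ and
slope $-\eta$ in between. Between kicks $z'=Az+b$, with
$b=\kappa\psi^3-\eta\in[-\eta,-\eta/2]$. As $d_j\le\eta$, the Lemma gives
$z\ge-C\eta$, $U'\le1$ and $X\ge-1$ for $U\le1$. Since $X$ grows when $U\ge1$, the
bound $X\ge-1$ persists until firing. We put $u=2\sqrt\ell$ and follow one cycle.

\emph{Descent.} Start from $U_0\le-u$, with values $z_0$ and $V_0$, and stop when $U$
exceeds $-u$. In this region $A\le-g|U|$ and $U'\le1$, so
\[
d\,\frac{|z|}{|U|}\le-\frac{g|z|}{2}\,ds+\frac{\eta\,ds+k\,dN_\Lambda}{|U|}.
\]
Therefore $Y=|z/U|+\frac12\int g|z|\,ds$ satisfies
\[
Y\le|z_0/U_0|+3\eta\int\frac{ds}{|U|}+M,
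\]
where the martingale $M=\int k\,(dN_\Lambda-\Lambda\,ds)/|U|$ has
$\av{M^2}=2\eta k\av{\int ds/U^2}$. By (\ref{z}), $ds=g\,dU+gz\,ds$, which gives
\[
\int\frac{ds}{|U|}\le C\ell|V_0|+\frac{2Y}{u},\qquad
\int\frac{ds}{U^2}\le\frac{C|V_0|}{u}+\frac{2Y}{u^2}.
\]
We absorb the terms containing $Y$, first with a finite time cutoff and then removing
it by Fatou's lemma. The result is
\begin{equation}\label{Y}
\av{Y^2}\le C\big(z_0^2/U_0^2+\eta\sqrt\ell\,V_0^2\big).
\end{equation}
The descent lasts $\theta(-u)-\theta(U_0)+O(Y)$ and ends with $|z|/u\le Y$.

\emph{Upstroke.} For $1\le U\le1/\kappa$ let $z_c(U)$ be the kick-free orbit that
ends at $z=0$, $U=1/\kappa$. The strip $0\le z\le\eta$ is invariant backward in time,
so $0\le z_c\le\eta$ and $|dz_c/dU|\le C\eta A$. The distance $\Delta=z-z_c(U)$
increases by $k$ at each kick. Between kicks it obeys exactly
\begin{equation}\label{Delta}
\Delta'=\tilde A\Delta,\qquad U'=v-\Delta,
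\end{equation}
with $\tilde A=A+dz_c/dU\ge U/2$ and $v=\psi-z_c\in[2/5,1]$. While $\Delta\le1/5$ we
have $U'\ge1/5$, so in a kick-free time $s$ the value $|\Delta|$ grows by a factor of
at least $e^{s^2/20}$. Three facts follow.

(U1) A kick-free stretch that starts with $\Delta\le-\eps^{10}$ lasts
$O(\sqrt\ell)$ and raises $X$ by at most $\int U\,ds=O(\ell)$. Indeed, $X\ge-1$
forces $|\Delta|\le C/\eps$.

(U2) If $\Delta\ge\eps^{10}$ at $U=U_1$, then with or without kicks $\Delta$ reaches
$2$ within a time $O(\sqrt\ell)$, unless the neuron fires first. Afterwards
$U'\le-1$. The upstroke thus ends within a time $O(\sqrt\ell+U_1)$.

(U3) For $\Delta<0$ the slope $d\ln|\Delta|/dU=\tilde A/(v+|\Delta|)$ decreases with
$|\Delta|$. If two kick-free orbits differ by $x$ in $\ln|\Delta|$ at $U=1$, this gap
never grows, and their durations agree within a factor $e^{x}$.

\emph{Trials.} A trial starts when $U$ passes $-u$ upward, so that its initial value
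$z_1$ of $z$ lies in $[-C\eta,1/2]$. It ends at firing or at the next such passage.

Suppose first that no kick arrives. Then $U$ increases, since $U''>0$ wherever
$U'=0$ and $U\le0$. During the first $u/2$ time units $A\le-u$, which reduces $z^+$
by the factor $e^{-u^2/2}=\eps^2$. As $b<0$, we have $|z|\le C\eta$ from then until
$U=1$. By (\ref{z}) this level is reached after a time
\[
\theta(1)-\theta(-u)+O(|z_1|/u+\eta\sqrt\ell).
\]
For $-u/2\le U\le1$ we have $dz/dU=[1+O(\eta)]\,g\,(Az+b)$. Solve this by variation
of constants, noting that $\int|gA|\,dU=O(\ell)$, that $b$ has one sign, and that the
initial value is damped by $O(\eps^2)$. At $U=1$ one finds $z=z_*[1+O(\eta\ell)]$
with a nonrandom $z_*\le-c\eta$. So $\Delta\le-c\eta$, and this passage is the onset.
By (U1) and (U3), firing follows after a time $s_c+O(\eta\ell^{3/2})$, where
$s_c=O(\sqrt\ell)$ is nonrandom.

A kick-free trial lasts $O(\sqrt\ell)$, so a trial is hit by a kick with probability
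at most $p=C\eta/\sqrt\ell$. We show that a hit costs a time of order $\sqrt\ell$.

Call a kick \emph{critical} if it arrives during the upstroke and leaves
$|\Delta|<\eps^{10}$. Since $\tilde A\ge1/2$, a kick-free stretch spends only a time
$O(\eps^{10})$ in states from which a kick would be critical. Until a critical kick
occurs, (U1) applies to every stretch with $\Delta<0$. The number $j$ of kicks ending
such stretches therefore has a geometric tail with ratio $O(p)$, and the trial
contains a critical kick with probability $O(\eps^{10})$.

Suppose that it contains none and is first hit in the upstroke. Either the neuron
fires with $\Delta<0$ after a time $O(j\sqrt\ell)$, or $\Delta$ jumps above
$\eps^{10}$ at a point where $X=O(j\ell)$. At that point $f\le X+1$, so
$U=O(\sqrt{j\ell})$. By (U2) the upstroke ends within a further time
$O(\sqrt{j\ell})$, during which $X$ gains $O(j\ell)$ apart from additional kicks.

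If the neuron has not fired, we now have $U\le1$ and $X\ge k-1$. The same holds right
after a first hit at $U\le1$, where $X=O(\ell)$. From such a state $U'\le-k/2$ until
$U=-u$, which takes less than one time unit. A descent follows with $z_0\le X+1$, and
by (\ref{Y}) its mean square duration is $O(1+z_0^2/\ell)$. The number of additional
kicks before this descent is dominated by a Poisson variable of mean $O(p+jp)$.
Summing over $j$, hit trials without a critical kick contribute $O(p\ell)$ to the
second moment of the duration, and $O(p\ell^2)$ to that of $X$ at firing.

After a critical kick, (\ref{Delta}) still ends the upstroke within a time
$O(1/\kappa)$, so $X$ is $O(1/\eps)$ in root mean square. By (\ref{Y}) the same bound
holds for the rest of the trial. Such trials contribute only $O(\eps^8)$ to the
second moments.

Every later trial starts under the same assumptions and fires with probability at
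least $1-p$. We sum the geometric series and use $p\ell=C\eta\sqrt\ell$. The time
from the start of the first trial to the onset then differs from
$\theta(1)-\theta(-u)$ by $O(z_1^2/u^2+\eta\sqrt\ell)$ in mean square. The time from
onset to firing differs from $s_c$ by $O(\eta\sqrt\ell)$ in mean square, and at
firing $\av{X^2}=O(\ell^2)$. The last two bounds are uniform in $z_1$.

\emph{Return.} We go back to the original time $t$, counted from firing, when $V=0$
and $W=-2/3+\eps X\le0$. Between kicks $\dot W=V+1-\delta$. Let $t_1$ be the next
arming time plus $\eps^{2/3}$. While $V\ge-1/2$, the variable $W$ grows at a rate of
at least $1/3$, and $V$ can decrease through $0$ only if $W\ge0$. Hence $t_1\le C$ on
every path. Put
\[
\beta=\eps|X|+\eps^{2/3}+\delta+hN_\lambda(t_1),\qquad G=W-F(V),
\]
with $X$ taken at firing. We claim that
\begin{equation}\label{ret}
|t_1-1/2|+|V(t_1)+2|+|G(t_1)|\le C\beta .
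\end{equation}
If $\beta$ exceeds a small constant, this follows from $W\le C(1+\beta)$ and
$|V|^3\le C(1+\beta)$.

For small $\beta$, the voltage reaches $1$ in a time $O(\eps)$. Let $V_+(W)\ge1$ be
the right branch of $F(V)=W$. As long as $W\le2/3-\eps^{2/3}$ we have $V\ge1$ and
\[
\eps|\dot V|=|G|\ge(V_+-1)|V-V_+|\ge c\,\eps^{1/3}|V-V_+| .
\]
Since $W$ increases, $G$ changes sign at most once, so the total variation of $V$ is
bounded and $\int|V-V_+|\,dt=O(\eps^{2/3})$. The duration of this phase is therefore
\[
\int_{-2/3}^{2/3}\frac{dW}{1+V_+(W)}+O(\beta)=\frac12+O(\beta).
\]
Within a further time $O(\eps^{2/3})$, either $V$ falls to $-1/2$ or $W$ exceeds
$2/3+\eps^{2/3}$. In the latter case $\eps\dot V\le-\eps^{2/3}-c(V-1)^2$, and $V$
falls to $-1/2$ in a time $O(\eps^{2/3})$. Arming follows after $O(\eps)$, with
$W=2/3+O(\beta)$. From then until $t_1$, the equation $dG=dW-(V^2-1)G\,dt/\eps$ damps
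$G$ at a rate of at least $1/\eps$. So $G(t_1)=O(\beta)$ and $V(t_1)=-2+O(\beta)$,
which proves (\ref{ret}).

The next descent thus starts at $t_1$ with $\kappa\theta(U_0)=-5/2+O(\beta)$,
$z_0/U_0=O(\beta/\kappa)$ and $V_0^2\le C(1+\beta)$. Adding the upstroke of the
previous spike, the return, the descent and the trials, we find that $T$ differs from
the constant $3+\kappa[s_c+\theta(1)]$ by
\[
O\big(\av{\beta^2}+\eps\eta\sqrt\ell\,\big)
\]
in mean square. Finally, $\av{\beta^2}=O(\eps^2\ell^2+\eps^{4/3}+\delta^2)$, which is
$o(\delta\sqrt\eps)$ for $1/2<\gamma<5/6$. This proves (iv) and completes the proof
of the Theorem.

\medskip
In summary, we have proved that the iDCR exists and that no balanced white input in
the stated range improves on it by more than a constant factor. The mechanism can be
read off from (\ref{case1}) and (\ref{shadow}). Precise firing needs a steady
excitation of order $\delta$ that holds the neuron beyond the bifurcation, and in a
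balanced input this must be offset by rare inhibitory kicks. The variance that these
kicks cause per unit of current is $D^3/k$, with $D^2\asymp\max(k,\ell)$ near the
optimum. Small kicks are too frequent, large ones delay the spike too long, and the
best amplitude is $k\asymp\ell$.

The simulations of~\cite{Kreuz06} used $\eps=0.01$ and $\delta=0.05$, that is,
$\gamma\simeq0.65$, and found the iDCR at $\rho_i/\nu_0\simeq0.9$. The scale in
(\ref{loc}) is then $\eps\ell/\delta\simeq0.9$. Only the order of magnitude is
meaningful here, since we have not determined the constants and $\eta=0.5$ is not
small.

Some questions remain open. The lower bounds on $\Var T$ hold at any firing rate, but
those on $R$ need $\bar T\le B$. They are proved for spikes dated by their onset,
whereas the proof of (iv) applies equally to the firing times. They cover finite
synaptic strength $\Delta W_0$, while (iv) is proved in the high-input limit. Part
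(ii) shows that the excitatory DCR of~\cite{Kreuz06} cannot be the absolute optimum
in our regime, but does not decide whether it persists as a local one. It would also
be of interest to know whether (\ref{Rmin}) holds for conductance-based neurons near
a singular Hopf bifurcation.

\end{document}
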